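# A short proof that labelled linear orders have decidable non-definable expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bès and Rabinovich proved that a labelled linear order $M$ with an interval of type $\omega$ or $-\omega$ has a non-definable subset $Q$ such that the monadic theory of $(M,Q)$ is recursive in that of $M$. We prove this by a single construction based on the pigeonhole principle and the compactness of Cantor space. The proof uses no Ramsey theorem, automata, recurrence analysis or effective composition theorem. It also gives a many-one reduction that does not depend on $M$, which answers a question of Bès and Rabinovich.

## 1. Introduction

A *chain* is a structure $M=(A,<,P_1,\dots,P_n)$, where $<$ is a linear order on a set $A$ of any cardinality and the $P_i$ are subsets of $A$. Formulas are monadic second-order (MSO). "Definable" means definable without parameters, and $\mathrm{MSO}(M)$ is the theory of $M$.

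### Previous results

Elgot and Rabin [4] asked whether some structure with a decidable theory loses decidability whenever a non-definable predicate is added. Soprunov [11] showed that for weak MSO no countable structure does so. For full MSO, Bès and Rabinovich proved the following.

> **Theorem** ([2, §4]). If a chain $M$ has an interval of order type $\omega$ or $-\omega$, then there is a set $Q\subseteq A$, not definable in $M$, such that $\mathrm{MSO}(M,Q)$ is recursive in $\mathrm{MSO}(M)$. In particular, if $\mathrm{MSO}(M)$ is decidable, so is $\mathrm{MSO}(M,Q)$.

They later showed that every countably infinite chain with a decidable theory has a non-trivial decidable expansion [3]. That result does not cover uncountable chains, and I know of no proof of the theorem above other than the one in [2].

The proof in [2] cuts $M$ into intervals that are finite or of type $\omega$, $-\omega$ or $\mathbb Z$. It then proceeds as follows.

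- For types $\pm\omega$ it uses Rabinovich's uniformly homogeneous sets [8], a definable and iterated form of Ramsey's theorem.
- For type $\mathbb Z$ it has two further constructions, for recurrent and for non-recurrent words. They rest on theorems of Semenov [9] and Perrin–Schupp [7].
- It assembles the pieces in four cases, using Shelah's effective composition theorem [10].

The resulting reduction depends on $M$. In [2, §5] the authors ask for a uniform version, with the order $\mathbb Z$ as a first step.

### What is new

We give a proof that uses none of these ingredients and yields a stronger statement.

> **Theorem 1.** For each $n$ there is a computable map $\varphi\mapsto\varphi^*$ on sentences with the following property. Every chain $M=(A,<,P_1,\dots,P_n)$ with an interval of type $\omega$ or $-\omega$ has a subset $Q$ such that
>
> 1. $Q$ is not definable in $M$;
> 2. for every sentence $\varphi$, we have $(M,Q)\models\varphi$ if and only if $M\models\varphi^*$.

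This implies the theorem of [2]. Since the map does not depend on $M$, it also settles the uniformity question (Section 4).

The idea is to give every word of a suitable length $\ell_k$ two markings, called *twins*, that sentences of quantifier rank $k$ cannot tell apart. Twins of level $k+1$ are assembled from twins of level $k$. We choose $Q$ so that it is made of twins at every level. Exchanging one twin for the other shows that $Q$ is not definable. For the same reason, the rank-$k$ theory of $(M,Q)$ depends only on where the twins begin and end, and MSO can quantify over that.

## 2. Two standard facts

Fix $n$. A *marked chain* is a chain with one more unary predicate $X$, its *marking*. Finite chains are words over $\Sigma=\{0,1\}^n$, and finite marked chains are words over $\Sigma\times\{0,1\}$. *Rank* means quantifier rank. We allow "true" and "false" as atomic formulas.

We need two textbook facts about marked chains (see, for example, [12]), and recall their proofs.

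**Fact A.** *One can compute sentences $\sigma_1,\sigma_2,\dots$ and numbers $1\le r_0\le r_1\le\cdots$ such that $\sigma_1,\dots,\sigma_{r_k}$ have rank at most $k$, and every sentence of rank at most $k$ is equivalent to one of them.*

*Proof.* By induction on $k$, compute such a finite list for formulas in any given finite set of free variables. A formula of rank at most $k$ is a Boolean combination of atomic formulas and of formulas $\exists y\,\psi$ and $\exists Y\,\psi$, where $\psi$ has smaller rank and one more free variable. By induction, finitely many of these suffice. List all disjunctive normal forms in them. Finally, concatenate the lists of sentences for $k=0,1,\dots$; repetitions do no harm. ∎

For a nonempty interval $I$ of a chain and a set $X$, define the *$k$-type*
$$t_k(I,X)\in\{0,1\}^{r_k}$$
to be the string of truth values of $\sigma_1,\dots,\sigma_{r_k}$ in the subchain $I$ marked by $X\cap I$. Equal $k$-types mean agreement on all sentences of rank at most $k$. We order $k$-types lexicographically. Note that $t_k(I,X)$ is a prefix of $t_{k+1}(I,X)$. Also, $t_0$ is constant, because the signature has no constant symbols.

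**Fact B.** *Let an interval $J$ be partitioned into intervals. If $t_k(I,X)=t_k(I,Y)$ for every piece $I$, then $t_k(J,X)=t_k(J,Y)$.*

*Proof.* Two structures have the same $k$-type exactly when Duplicator wins the $k$-round MSO Ehrenfeucht–Fraïssé game on them. Let her follow a winning strategy on each piece. She answers a set piece by piece, and she answers a point inside its own piece. Points in different pieces are ordered as their pieces are, so she wins on $J$. ∎

## 3. Proof of Theorem 1

### Step 1. Twins

**Lemma 2.** *One can compute positive integers $\ell_k$ and sets $C_k$ of marked words of length $\ell_k$, for $k\geq0$, such that:*

- **(a)** *every word in $\Sigma^{\ell_k}$ has exactly two markings that lie in $C_k$, and these two "twins" have the same $k$-type;*
- **(b)** *$\ell_k$ divides $\ell_{k+1}$, and every word of $C_{k+1}$ is a concatenation of words of $C_k$.*

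*Proof.* Put $\ell_0=1$ and $C_0=\Sigma\times\{0,1\}$. Given $C_k$, put $m=r_{k+1}+1$ and $\ell_{k+1}=m\ell_k$.

By (a), each word $u\in\Sigma^{\ell_{k+1}}$ has $2^m$ markings that are concatenations of words of $C_k$. There are at most $2^{m-1}$ different $(k+1)$-types, so two of these markings have the same $(k+1)$-type. For each $u$, put the first such pair into $C_{k+1}$. This is effective, since sentences can be evaluated on finite words. ∎

### Step 2. Choosing $Q$

Call two points of $M$ equivalent if only finitely many points lie between them, and call the classes *blocks*. Each block is an interval that is finite or of type $\omega$, $-\omega$ or $\mathbb Z$. By hypothesis, some block is infinite.

Fix an infinite block $B$. A *$k$-tiling* is a partition of $B$ into intervals of $\ell_k$ points, called *tiles*. There is at least one $k$-tiling, and there are at most $\ell_k$. For a $k$-tiling $T$, put
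$$[T]=\{X\subseteq B:\ \text{every tile of }T,\text{ marked by }X,\text{ is a word of }C_k\}.$$

A member of $[T]$ is a choice of one twin on each tile. So $[T]$ is nonempty. It is closed in the Cantor space $2^B$, because each tile is finite. By (a) and Fact B,
$$t_k(B,X)\text{ is the same for all }X\in[T].\tag{1}$$

Call $X\subseteq B$ *$k$-good* if $X\in[T]$ for some $k$-tiling $T$. Let $G_k(B)$ consist of the $k$-good sets $X$ for which $t_k(B,X)$ is least among all $k$-good sets.

**Lemma 3.** $\bigcap_k G_k(B)\neq\varnothing$.

*Proof.* By (1), $G_k(B)$ is the union of a nonempty finite family of sets $[T]$. It is therefore nonempty and closed. By compactness of $2^B$, it suffices to show that $G_{k+1}(B)\subseteq G_k(B)$.

Let $X\in G_{k+1}(B)$. By (b), $X$ is $k$-good. Take a $k$-tiling $T$ with $[T]\subseteq G_k(B)$. Merge its tiles in consecutive groups of $\ell_{k+1}/\ell_k$ to obtain a $(k+1)$-tiling $T'$, and pick $Y\in[T']$. By (b), $Y\in[T]\subseteq G_k(B)$.

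Since $Y$ is $(k+1)$-good, $t_{k+1}(B,X)\le t_{k+1}(B,Y)$. Taking prefixes gives $t_k(B,X)\le t_k(B,Y)$. Hence $X\in G_k(B)$. ∎

For each infinite block $B$, choose $Q_B\in\bigcap_kG_k(B)$. Let $Q$ be the union of the sets $Q_B$.

### Step 3. $Q$ is not definable

Suppose that $\psi(x)$ defines $Q$ in $M$. Then $Q$ is the only marking of $M$ that satisfies the sentence $\forall x\,(X(x)\leftrightarrow\psi(x))$. Let $k$ be the rank of this sentence.

Take an infinite block $B$ and a $k$-tiling $T$ with $Q_B\in[T]$. On one tile of $T$, replace the marking by its twin. This gives a set $Q'\ne Q$, and $t_k(A,Q')=t_k(A,Q)$ by (a) and Fact B. So $Q'$ also satisfies the sentence, a contradiction.

### Step 4. The reduction

Let $\theta_k(X)$ say:

> $X\cap B=\varnothing$ for every finite block $B$, and $X\cap B\in G_k(B)$ for every infinite block $B$.

This is an MSO formula, computable from $k$ and independent of $M$, for the following reasons.

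- A subset of a chain is finite exactly when each of its nonempty subsets has a least and a greatest element. So "$B$ is a finite block" and "$B$ is an infinite block" are expressible.
- "$X\cap B$ is $k$-good" says that there is a set $Z\subseteq B$ with two properties. Each $z\in Z$ is the first of $\ell_k$ consecutive points of $B$ which, marked by $X$, spell a word of $C_k$. Each point of $B$ lies in exactly one of these intervals. Since $C_k$ is an explicit finite list, both properties are first-order in $B,X,Z$.
- "$t_k(B,X)\le t_k(B,Y)$" is a Boolean combination of $\sigma_1,\dots,\sigma_{r_k}$, relativized to $B$ and applied to $X$ and to $Y$.
- "$X\cap B\in G_k(B)$" says that $X\cap B$ is $k$-good and that $t_k(B,X)\le t_k(B,Y)$ for every $k$-good $Y\subseteq B$.

By construction, $M\models\theta_k(Q)$. If $M\models\theta_k(X)$, then $t_k(B,X)=t_k(B,Q)$ for every block $B$, and so $t_k(A,X)=t_k(A,Q)$ by Fact B. Hence, for every sentence $\varphi$ of rank $k$,
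$$(M,Q)\models\varphi\quad\Longleftrightarrow\quad M\models\exists X\,\bigl(\theta_k(X)\wedge\varphi(X)\bigr).$$
Let $\varphi^*$ be the sentence on the right. This proves Theorem 1. ∎

## 4. Two by-products

**Uniformity.** The question in [2, §5] asks for a computable function $g$ and a single algorithm that computes the $k$-type of $(M,Q)$ from $k$ and the rank-$g(k)$ theory of $M$. Take $g(k)$ to be the largest rank of $\sigma_1^*,\dots,\sigma_{r_k}^*$. The algorithm reads off the truth values of these sentences in $M$.

**A weaker hypothesis.** Theorem 1 holds whenever $M$ has arbitrarily long finite intervals, even if all its blocks are finite.

To see this, mark each finite block greedily instead of leaving it empty. Take the largest $j$ such that at least $\ell_j$ points remain, mark the first $\ell_j$ of them by the first of their twins in $C_j$, and repeat on the rest.

For each $k$, property (b) shows that the marked block is a concatenation of words of $C_k$, followed by the greedy marking of a word shorter than $\ell_k$. Either part may be empty. This condition is effectively expressible, since there are finitely many such short words. By (a) and Fact B, all markings of the block that satisfy it have the same $k$-type. Use it as the clause for finite blocks in $\theta_k$.

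Step 4 is otherwise unchanged. Step 3 needs only one interval marked by a word of $C_k$, and any block with at least $\ell_k$ points provides one.

## 5. Sources of the ideas

The decomposition into blocks, and the need to treat blocks by a common rule, come from [2]. That paper also counts markings against types, and exchanges equivalent markings on an interval, in its proofs of non-definability. Intervals with two different markings of the same type also appear in the work of Bárány, Kaiser and Rabinovich on cardinality quantifiers [1]. The nested sets $C_k$ resemble Toeplitz constructions in symbolic dynamics [5].

The new step is to nest the counting argument, so that it constructs $Q$ and also controls its theory. This is why the order $\mathbb Z$ needs no separate treatment. Some non-recursive $\mathbb Z$-words have decidable theories [6], so naming an origin can destroy decidability. At rank $k$ our construction needs only an origin modulo $\ell_k$. That leaves finitely many choices, and Lemma 3 makes them consistently.
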